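\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Double reentrance of orientational order in rigid rotor models with identical atoms: spin conversion beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that coupled rotors with thermally equilibrated nuclear spin species order more easily when heated from zero temperature. In this paper uniaxial rotors of $n$-fold symmetry are studied without the mean-field approximation, in $d\ge3$ dimensions and for an interaction of large but finite range $R$. It is proved that the predicted slope of the phase boundary has the wrong sign at low temperature. The critical coupling is determined up to an error $O(R^{-4d/3})$, uniformly down to the ground state. It first rises by $b_dR^{-d}T^{d-1}$, with $b_3=7/32$, and it falls only at temperatures of order $1/\ln R$. Consequently there is an interval of couplings in which heating produces the sequence ordered, disordered, ordered, disordered. The results hold for both instantaneous and slow spin conversion.
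\end{abstract}

\maketitle

\section{Introduction}

When a molecule rotates so that identical nuclei are permuted, its nuclear spin state fixes the symmetry of its rotational state. Familiar examples are ortho and para hydrogen~\cite{Silvera} and the $A$ and $E$ species of methyl groups and ammonia~\cite{Press}. The excited species are more polarizable than the lowest one, so heating can favour orientational order. Reentrant phase diagrams of this origin were predicted for HD~\cite{Freiman91} and observed~\cite{Moshary}. They were later predicted for equilibrated H$_2$ and D$_2$~\cite{HST,Freiman05}, and they also occur in models of granular superconductors~\cite{Simanek}.

The starting point of the present work is Ref.~\cite{Hetenyi}. There Het\'enyi showed that slow and instantaneous spin conversion lead to the same mean-field theory in the thermodynamic limit, and calculated the phase diagram of three-fold symmetric rotors. In that diagram the critical coupling falls as the temperature is raised from zero, passes through a minimum, and then grows. Heating gives at most two transitions.

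Beyond mean-field theory the evidence has been numerical. Simulations of planar rotors have examined the mean-field prediction of Ref.~\cite{Martonak} and found reentrance~\cite{Mueser,HMB}, as have simulations of Josephson arrays~\cite{Capriotti}. Ground-state order of rotors at strong coupling has been proved~\cite{WPS}. So has order by heating in certain classical models~\cite{Entropic}. Separately, field-theoretic arguments predict that fluctuations displace a quantum critical point by a power of the temperature~\cite{Millis}. Such a term can compete with other thermal effects, for example those of phonons in paraelectrics~\cite{Palova}.

In this work the Hamiltonian is given an interaction of finite range $R$, so that the theory of Ref.~\cite{Hetenyi} corresponds to $R=\infty$. It is proved that for every sufficiently large $R$ the phase diagram differs qualitatively from the mean-field one. Soft collective modes oppose order with a strength $R^{-d}T^{d-1}$, while the excited species favour order with an activated strength. The first effect wins at the lowest temperatures and the second at higher ones, so that heating gives at least three transitions. To my knowledge this double reentrance has not been predicted for these models. The proof requires the critical line to first order in $R^{-d}$. Expansions of this kind are known for classical spread-out models above their upper critical dimension~\cite{HS}. Here the expansion is needed in $d=3$, uniformly in temperature, and in the presence of the spin species.

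Section~\ref{sec:theory} sets up the model and the inequalities used. Section~\ref{sec:pure} locates the transition of the pure $A$ system, and section~\ref{sec:species} adds the other species. The results are collected in section~\ref{sec:results} and discussed in section~\ref{sec:conc}.

\section{Theory for systems with nuclear spin}
\label{sec:theory}

Rotors are placed on a periodic cubic lattice $\Lambda$ of even side $L$ in $d\ge3$ dimensions, with
\begin{equation}
H=-B\sum_x\frac{\partial^2}{\partial\phi_x^2}-\frac J2\sum_{x,y}D(x-y)\sigma_x\sigma_y,\qquad \sigma_x=\cos n\phi_x ,
\label{H}
\end{equation}
where $n\ge2$ and $J\ge0$. A rotor of species $a\in\{0,\dots,n-1\}$ has angular momenta $m\equiv a \pmod n$ and nuclear degeneracy $G_a>0$. Species $0$ is called $A$. Units are chosen so that $n^2B=k_B=1$, and $\beta=1/T$.

The interaction is of Kac's exponential form. Let $P(x)\propto e^{-\lambda|x|_1}$, with $2\sinh(\lambda/2)=1/R$, be the probability distribution with Fourier transform
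\begin{equation}
\hat P(k)=\prod_{i=1}^d\big[1+4R^2\sin^2(k_i/2)\big]^{-1}.
\end{equation}
The kernel $D$ is obtained by periodizing $P$, deleting its value at the origin, and normalizing so that $\sum_xD(x)=1$. The small parameter is $\kappa=R^{-d}$, and $\max D=O(\kappa)$. Throughout, $R$ is large and $L\ge L_0(R)$. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $d$, $n$ and the $G_a$.

With $\tau$ the imaginary time, define
\begin{equation}
X_x=\int_0^\beta\sigma_x(\tau)d\tau,\quad X=\sum_xX_x,\quad
\chi=\langle\sigma_0(0)X\rangle,\quad
\Gamma^2=\Big\langle\Big(\frac1{|\Lambda|}\sum_x\sigma_x(0)\Big)^2\Big\rangle .
\end{equation}
The system is \emph{ordered} if $\liminf_{L\to\infty}\Gamma^2>0$, and \emph{disordered} if $\limsup_{L\to\infty}\chi<\infty$. At $T=0$ the limit $\beta\to\infty$ is taken first. The local field is $h_x=J\sum_yD(x-y)\sigma_y$, so $|h_x|\le J$. Its variance is $\mu=\langle h_x(\tau)^2\rangle$.

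\subsection{The cases of zero and slow spin conversion}

The species labels $\mathbf a=(a_x)$ commute with $H$. Let $Z_{\mathbf a}$ be the rotational partition function at fixed labels. For instantaneous conversion,
\begin{equation}
Z=\sum_{\mathbf a}Z_{\mathbf a}\prod_xG_{a_x}.
\label{Z}
\end{equation}
For slow conversion the rotors equilibrate at fixed labels, and the labels then equilibrate in detailed balance with the weights $Z_{\mathbf a}\prod_xG_{a_x}$. This is again the state (\ref{Z}). The equivalence found in Ref.~\cite{Hetenyi} is therefore exact at every size, and the two cases need not be distinguished below.

Second-order perturbation theory gives the susceptibility of a free rotor in this state:
\begin{equation}
\chi_f(T)=\sum_m p_m\frac{n^2}{n^2-4m^2},\qquad p_m\propto G_{m\bmod n}\,e^{-\beta m^2/n^2}.
\end{equation}
For $2|m|=n$ the fraction is to be replaced by $(\beta+1)/4$. The states $|m|\ge2$ have weight $O(e^{-4\beta/n^2})$, so there is $T_*\in(0,1]$ such that
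\begin{equation}
\chi_f(T)\ge1+ce^{-\beta/n^2}\qquad(0<T\le T_*).
\label{chif}
\end{equation}
In mean-field theory the disordered solution is unstable when $J\chi_f>1$. The threshold is $J=1$ at $T=0$, and by Eq.~(\ref{chif}) it is lower at small $T>0$.

\subsection{A path integral without signs}

Put $\theta=n\phi$. An $A$ rotor is described by the normalized measure $\nu_0$ of Brownian loops $\theta(\tau)$ on the circle, with generator $\partial_\theta^2$ and period $\beta$. Species $a$ has the extra factor $e^{2\pi iaw/n}$, where $w$ is the winding number.

Call a \emph{traversal} an excursion of $\theta$ away from $\{0,\pi\}$ that starts at one of these points and ends at the other. The number $N$ of traversals is finite and even, and it is determined by the path $\sigma=\cos\theta$. Each traversal contributes $\pm\frac12$ to $w$, and other excursions contribute nothing. Reflecting $\theta\to-\theta$ on one traversal preserves both $\nu_0$ and $\sigma$. Given $\sigma$, the signs are therefore independent and fair. Summing over them, as one sums over orientations in loop models, gives the weight of the path $\sigma$ for species $a$:
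\begin{equation}
\nu_a(d\sigma)=[\cos(\pi a/n)]^{N}\,\nu_0(d\sigma).
\label{nu}
\end{equation}
This is nonnegative and invariant under $\sigma\to-\sigma$. The state (\ref{Z}) is thus a probability measure on labels and paths, with Boltzmann factor $\exp[\frac J2\sum D(x-y)\int\sigma_x\sigma_y\,d\tau]$.

\subsection{Correlation inequalities}

Consider auxiliary systems in which each site carries an $A$ rotor, is vacant, or is \emph{rigid}. A rigid site has $\sigma_x(\tau)\equiv\varepsilon_x=\pm1$. With $p$ time slices, an $A$ rotor becomes a ring of planar unit spins $(\sigma,\eta)$ with coupling $(p/2\beta)(\sigma\sigma'+\eta\eta')$. The inequalities below hold for each $p$ and pass to the limit $p\to\infty$.

Ginibre's theorem~\cite{Ginibre} concerns spins in a product of circles and finite cyclic groups. If $-H$, $F$ and $F'$ are nonnegative combinations of real parts of characters, then $\langle F\rangle\ge0$ and $\langle FF'\rangle\ge\langle F\rangle\langle F'\rangle$. Moreover, replacing couplings by others of either sign and no greater modulus gives an average of $F$ whose modulus is at most $\langle F\rangle$. Products of $\sigma$'s are admissible observables.

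A first consequence is that, for any fixed labels,
\begin{equation}
\langle\sigma_x\sigma_y\rangle_{\mathbf a}\ge\langle\sigma_x\sigma_y\rangle_A ,
\label{compare}
\end{equation}
where the right side refers to the pure $A$ system. To see this, discretize $\phi$ instead of $\theta$, on the group $\{(\phi^0,\dots,\phi^p):n\phi^p=n\phi^0\}\cong U(1)^p\times\mathbb Z_n$. The left side is $\langle\sigma_x\sigma_yF\rangle_A/\langle F\rangle_A$, where $F=\cos\sum_za_z(\phi^p_z-\phi^0_z)$ is admissible. Averaging over labels extends Eq.~(\ref{compare}) to the state (\ref{Z}).

The second tool is the random-walk representation of Brydges, Fr\"ohlich and Spencer~\cite{BFS}. Since the couplings here are anisotropic, a derivation is included. Give spin $i$ a length $r_i\le1$. For a single spin, let $\mathrm{av}_r$ be the uniform average at length $r$. The divergence theorem gives
\[
\mathrm{av}_r(\sigma\Phi)=\int_0^r r'\,\mathrm{av}_{r'}(\partial_\sigma\Phi)\,dr' .
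\]
For a rigid spin the same formula holds with the factor $r'$ replaced by $r$. Apply it to $\Phi=Fe^{-H}$. The derivative produces $\partial_iF$, together with terms $\sigma_jF$ multiplied by nonnegative couplings, to which the formula is applied again. The iteration converges, because repeated visits to a spin give integrals over ordered simplices. Hence
\begin{equation}
\langle\sigma_iF\rangle=\sum_j\int\pi_{ij}(dr)\,\langle\partial_jF\rangle_r ,
\label{ibp}
\end{equation}
with positive measures $\pi_{ij}$ that do not depend on $F$. Taking $F=\sigma_j$ shows that $\pi_{ij}$ has mass $\langle\sigma_i\sigma_j\rangle$.

Shortening spins weakens couplings, so it lowers the average of any product of $\sigma$'s. Let $z=(x,\tau)$. If $Y$ is a positive linear combination of $\sigma$'s, and $F$ is a power series in the $\sigma$'s with nonnegative coefficients, it follows that
\begin{equation}
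\langle YF\rangle\le\int dz\,\langle Y\sigma(z)\rangle\Big\langle\frac{\delta F}{\delta\sigma(z)}\Big\rangle .
\label{gauss}
\end{equation}
In particular, moments are bounded by the sum over Wick pairings.

A version for general $F$ is also needed. Write $\nabla F=O(\sum_kb_kh^k)$ if $|\delta F/\delta\sigma(z)|$ is bounded by a sum of integrals of $|h(z_1)\cdots h(z_k)|$ against fixed positive measures in $(z,z_1,\dots,z_k)$ of total mass $O(b_k)$. The notation $F=O(h^k)$ is used similarly, and only $k\le4$ occurs. In the pure $A$ system, $\langle h^{2k}\rangle_r\le\langle h^{2k}\rangle\le(2k-1)!!\,\mu^k$. H\"older's inequality and Eq.~(\ref{ibp}) then give
\begin{equation}
\nabla F=O\Big(\sum_kb_kh^k\Big)\quad\Longrightarrow\quad|\langle XF\rangle|\le C\chi\sum_kb_k\mu^{k/2}.
\label{grad}
\end{equation}
The error is proportional to $\chi$, which makes this bound usable near the transition.

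\subsection{Infrared bounds}

Let $S(k)$ be the equal-time structure factor and $\chi(k)$ the static susceptibility. Then $S(0)=|\Lambda|\Gamma^2$ and $\chi(0)=\chi\le\beta S(0)$. The kernel $D$ is reflection positive. Gaussian domination~\cite{FILS} holds for any positive single-site measure, so by Eq.~(\ref{nu}) it applies to both the pure and the equilibrated system:
\begin{equation}
\chi(k)\le\frac1{J[1-\hat D(k)]}\qquad(k\ne0).
\label{IR}
\end{equation}
The Falk--Bruch inequality~\cite{DLS}, with the double commutator $2\sin^2\theta\le2$, reads
\begin{equation}
S(k)\le T\chi(k)+\sqrt{\chi(k)/2}.
\label{FB}
\end{equation}
At $k=0$ it shows that a disordered system is not ordered.

For $|k|\le1/R$ one has $0\le\hat D\le1-cR^2k^2$. Elsewhere $|\hat D|\le1-c$. Also $\sum_xD(x)^2=O(\kappa)$. Therefore, for $d\ge3$ and $\ell\ge0$,
\begin{equation}
\int\frac{d^dk}{(2\pi)^d}\frac{|\hat D|^{\ell+2}}{1-\hat D}\le\frac{C\kappa}{\sqrt{1+\ell}} .
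\label{walk}
\end{equation}
Lattice sums over $k\neq0$ converge to these integrals, and only finitely many $\ell$ are used for each $R$. For $T\le1$ and $\frac12\le J\le2$, Eqs.~(\ref{IR})--(\ref{walk}) yield
\begin{equation}
|\langle(D^\ell h)_0(\tau)\,h_0(\tau')\rangle|\le C\Big(\Gamma^2+\frac{\kappa}{\sqrt{1+\ell}}\Big),\qquad \mu\le C(\Gamma^2+\kappa).
\label{slow}
\end{equation}
This use of the infrared bound to control the local field follows Biskup and Chayes~\cite{BC}.

\section{Fluctuations in the pure $A$ system}
\label{sec:pure}

In this section all rotors are of species $A$, and $\beta\ge K\ln R$ with $K$ a large constant. The strategy combines an equation of motion, correlation inequalities and continuity, as in Ref.~\cite{BFSokal}.

\subsection{One rotor in a field}

Let $u_k^h(\tau_1,\dots,\tau_k)$ be the cumulants of $\sigma$ for one rotor in a time-dependent field with $|h|\le2$. For $k\le6$,
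\begin{equation}
|u_k^h|\le Ce^{-c\,\mathrm{diam}(\tau_1,\dots,\tau_k)},
\label{cum}
\end{equation}
with distances measured on the time circle. Indeed, the propagator over any time between $1$ and $2$ has a kernel bounded above and below by positive constants. By Birkhoff's contraction theorem~\cite{Birkhoff}, the kernel over a time $t$ is then of rank one up to a factor $1+O(e^{-ct})$. Cut the circle at the two largest gaps between the $\tau_i$, each of which is at least $\mathrm{diam}/(k-1)$. Moments factorize between the two resulting groups up to the stated error, which proves Eq.~(\ref{cum}).

Write $g=u_2^0$, $u_4=u_4^0$ and $\chi_0=\int g$. Odd cumulants vanish at $h=0$. Define $U=u_1^h-g*h$. Taylor's formula and Eq.~(\ref{cum}) give
\begin{gather}
U=O(h^3),\qquad\nabla U=O(h^2),\qquad\nabla\Big(U-\frac16\int u_4\,hhh\Big)=O(h^4),\nonumber\\
u_2^h-g=O(h^2),\qquad\nabla u_2^h=O(h),\qquad\nabla u_3^h=O(1).
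\label{taylor}
\end{gather}
These bounds remain valid after integration over a second time argument.

The free rotor has gap $1$. Its moments at times lying in an arc of length $\beta/2$ therefore differ from their ground-state values by $O(e^{-\beta/2})$. In the ground state $g$ becomes $\gamma(\tau)=\frac12e^{-|\tau|}$, and $u_4$ becomes a function $u_4^\infty$. For large $K$, all errors $e^{-c\beta}$ are smaller than $\kappa^3$, even when multiplied by fixed powers of $\beta$. In particular $\chi_0=1+O(\kappa^3)$.

On the infinite lattice define
\begin{gather}
\mathcal C(\tau)=\sum_{j\ge0}D^{*(j+2)}(0)\,\gamma^{*(j+1)}(\tau)
=\int\frac{d^dk}{(2\pi)^d}\,\hat D^2\,\frac{e^{-\omega_k|\tau|}}{2\omega_k},\qquad\omega_k^2=1-\hat D(k),\nonumber\\
\mathcal C_\beta(\tau)=\sum_{m\in\mathbb Z}\mathcal C(\tau+m\beta),\qquad
V(\tau)=-\frac12\iint u_4^\infty(0,\tau,\tau',\tau'')\,d\tau'd\tau'',\nonumber\\
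J_*(T)=1+\int_{-\infty}^\infty V(\tau)\,\mathcal C_\beta(\tau)\,d\tau .
\label{Jstar}
\end{gather}
At $T=0$, $\mathcal C_\beta$ is replaced by $\mathcal C$. By Eqs.~(\ref{gauss}) and (\ref{cum}), $V$ is nonnegative and decays exponentially. By Eq.~(\ref{walk}), $0\le\mathcal C_\beta\le C\kappa$. Thus $1\le J_*\le1+C\kappa$.

\subsection{An equation for the susceptibility}

Assume for this subsection that
\begin{equation}
1-\kappa\le J\le J_*(T)+\kappa,\qquad\Gamma^2\le\kappa^{4/3}.
\label{assume}
\end{equation}
Then $\mu=O(\kappa)$ by Eq.~(\ref{slow}). Let $E_y$ be the average over the path at $y$ with all other paths held fixed. It is the single-rotor average in the field $h_y$. With $\xi_y=\sigma_y-E_y\sigma_y$,
\begin{equation}
\sigma_y=g*h_y+U_y+\xi_y .
\label{eom}
\end{equation}
Multiply by $X$ and average. One has $\langle\xi_0(0)X\rangle=\langle\int u_2^{h_0}\rangle=\chi_0+O(\kappa)$. Equations~(\ref{grad}) and (\ref{taylor}) then give
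\begin{equation}
\chi=\chi_0+J\chi_0\chi+\frac16\int u_4(0,\tau_1,\tau_2,\tau_3)\langle h_1h_2h_3X\rangle\,d^3\tau+O(\kappa+\kappa^2\chi).
\label{SD}
\end{equation}
Here and below $h_i$ abbreviates $h_0(\tau_i)$ for $i=1,2,3$. The remaining task is to evaluate the four-point function.

Let $Q$ be space-time convolution with $JD(x)g(\tau)$. Its mass is $q=J\chi_0=1+O(\kappa)$. Choose $\ell=\lceil\kappa^{-2/3}\rceil$, so that $q^\ell=1+O(\kappa^{1/3})$. Equation~(\ref{eom}) says $h=Qh+JD(\xi+U)$. Iterating it $\ell$ times gives
\begin{equation}
h=\mathcal A(\xi+U)+Q^\ell h,\qquad\mathcal A=\sum_{j<\ell}Q^jJD .
\label{split}
\end{equation}
The kernel $\mathcal A$ is positive and has mass $O(\ell)$.

\emph{Two fields.} Put $\alpha=JD(y)=O(\kappa)$. Then
\[
\langle\xi_y(\tau)h_2\rangle=\alpha\langle u_2^{h_y}(\tau,\tau_2)\rangle=\alpha g(\tau-\tau_2)+O(\kappa^2).
\]
Applying $\mathcal A$ to the leading term produces
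\begin{equation}
\sum_{j<\ell}J^{j+2}D^{*(j+2)}(0)\,g^{*(j+1)}(\tau_1-\tau_2)=\mathcal C_\beta(\tau_1-\tau_2)+O(\kappa^{4/3}).
\label{lead}
\end{equation}
In this step $J^{j+2}=1+O(\kappa^{1/3})$, $g$ is replaced by the periodization of $\gamma$, and Eq.~(\ref{walk}) bounds the terms $j\ge\ell$. Next, $\langle U_yh_2\rangle=O(\kappa^2)$ by Eq.~(\ref{taylor}), and the last term of Eq.~(\ref{split}) is controlled by Eq.~(\ref{slow}). Both $\ell\kappa^2$ and $\kappa\ell^{-1/2}$ are $O(\kappa^{4/3})$, so
\begin{equation}
\langle h_1h_2\rangle=\mathcal C_{12}+O(\kappa^{4/3}),\qquad\mathcal C_{ij}=\mathcal C_\beta(\tau_i-\tau_j).
\label{two}
\end{equation}

\emph{Three fields.} Since $\langle h_iX\rangle=J\chi$, Eqs.~(\ref{gauss}) and (\ref{two}) give the upper bound in
\begin{equation}
\langle h_1h_2h_3X\rangle=J\chi(\mathcal C_{12}+\mathcal C_{13}+\mathcal C_{23})+O(\kappa^{4/3}\chi+\kappa^{1/3}).
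\label{three}
\end{equation}
For the lower bound, insert Eq.~(\ref{split}) for $h_1$ and treat its three parts in turn.

(i) The term $Q^\ell h$ is a positive combination of $\sigma$'s. Ginibre's inequality gives
\[
\langle(Q^\ell h)_1h_2h_3X\rangle\ge\langle h_2h_3\rangle\,q^\ell J\chi=J\chi\,\mathcal C_{23}+O(\kappa^{4/3}\chi).
\]

(ii) One has $\nabla(U_yh_2h_3)=O(h^4)$. By Eq.~(\ref{grad}), the term $\mathcal AU$ contributes $O(\ell\kappa^2\chi)$.

(iii) For the term $\mathcal A\xi$, write $h_i=\bar h_i+\alpha\xi_y(\tau_i)$ and $X=\bar X+\int\xi_y$, where a bar denotes $E_y$. Expand $E_y[\xi_y(\tau)h_2h_3\int\xi_y]$ in cumulants. By Eq.~(\ref{cum}) it is $O\big((|\bar h_2|+\kappa)(|\bar h_3|+\kappa)\big)$, so its average is $O(\kappa)$. The remaining part is $\langle\bar XF\rangle=\langle XF\rangle$, with
\[
F=E_y[\xi_y(\tau)h_2h_3]=\alpha u_2^{h_y}(\tau,\tau_2)\bar h_3+\alpha u_2^{h_y}(\tau,\tau_3)\bar h_2+\alpha^2u_3^{h_y}(\tau,\tau_2,\tau_3).
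\]
By Eq.~(\ref{taylor}) and $\nabla\xi_y=O(1)$, the difference between $F$ and $\alpha g(\tau-\tau_2)h_3+\alpha g(\tau-\tau_3)h_2$ has gradient $O(\kappa h^2+\kappa^2h+\kappa^2)$. Equation~(\ref{grad}) therefore gives
\[
\langle\xi_y(\tau)h_2h_3X\rangle=J\chi\,\alpha\,[g(\tau-\tau_2)+g(\tau-\tau_3)]+O(\kappa^2\chi+\kappa).
\]
Applying $\mathcal A$ and Eq.~(\ref{lead}) yields $J\chi(\mathcal C_{12}+\mathcal C_{13})+O(\kappa^{4/3}\chi+\kappa^{1/3})$.

The sum of the three parts proves Eq.~(\ref{three}), uniformly in the times. Substitute it into Eq.~(\ref{SD}). By Eq.~(\ref{cum}), the integration can be restricted to $|\tau_i|\le\beta/4$ and $u_4$ replaced by $u_4^\infty$, at a cost $O(\kappa^3\chi)$. The cubic term becomes $-(J_*-1)\chi$, up to the errors in Eq.~(\ref{three}). Hence, under assumption (\ref{assume}) and for large $R$,
\begin{equation}
\big|\,[J_*(T)-J]\chi-1\,\big|\le\tfrac12+C_1\kappa^{4/3}\chi ,
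\label{key}
\end{equation}
with a constant $C_1$.

\subsection{Location of the transition}

Put $J_\pm=J_*(T)\pm(C_1+1)\kappa^{4/3}$. At $J=J_+$, Eq.~(\ref{key}) would imply $-\kappa^{4/3}\chi\ge\frac12$, which is impossible. The assumption on $\Gamma$ must therefore fail. Since $\Gamma^2$ increases with $J$,
\begin{equation}
\Gamma^2>\kappa^{4/3}\qquad(J\ge J_+).
\label{Aorder}
\end{equation}

For the other side, Eq.~(\ref{gauss}) gives $d\chi/dJ\le\chi^2$, and so $1/\chi\ge1/\chi_0-J$. At $J=1-\kappa$ this gives $\chi\le2/\kappa$. By Eq.~(\ref{FB}), $\Gamma^2$ is then below $\kappa^{4/3}$ for $L\ge L_0(R)$.

Now increase $J$ to $J_-$ at fixed $L$. As long as $\Gamma^2\le\kappa^{4/3}$, Eq.~(\ref{key}) gives $\chi\le\frac32\kappa^{-4/3}$. Equation~(\ref{FB}) then gives $\Gamma^2\le\frac12\kappa^{4/3}$, again for $L\ge L_0(R)$. Because $\Gamma^2$ is continuous in $J$, it can never reach $\kappa^{4/3}$. Together with the monotonicity of $\chi$ in $J$, this proves
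\begin{equation}
\chi\le\tfrac32\kappa^{-4/3}\qquad(0\le J\le J_-).
\label{Adis}
\end{equation}
The size $L_0$ does not depend on $\beta$, so both bounds persist as $\beta\to\infty$.

\subsection{Dependence on temperature}

Fourth-order perturbation theory gives the ground-state energy of $-\partial_\theta^2-h\cos\theta$ as $-\frac12h^2+\frac7{32}h^4+\cdots$. The integral of $u_4^\infty$ over three times is thus $-24\cdot\frac7{32}=-\frac{21}4$, and $\int V=\frac{21}8$.

Put $\mathbf p=Rk$ in the integral for $\mathcal C$. For $|\mathbf p|\le1$ one has $\omega_k=|\mathbf p|[1+O(\mathbf p^2+\kappa)]$. The region $|\mathbf p|>1$ contributes $O(\kappa e^{-c|\tau|})$. As $R\to\infty$ and $|\tau|\to\infty$,
\[
\mathcal C(\tau)=\frac{c_d\,\kappa}{|\tau|^{d-1}}[1+o(1)],\qquad c_d=\int\frac{d^d\mathbf p}{(2\pi)^d}\frac{e^{-|\mathbf p|}}{2|\mathbf p|}.
\]
The difference $J_*(T)-J_*(0)$ consists of the terms $m\ne0$ of $\mathcal C_\beta$ in Eq.~(\ref{Jstar}). Since $V$ decays exponentially,
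\begin{equation}
J_*(T)-J_*(0)=b_d\,\kappa\,T^{d-1}[1+o(1)],\qquad b_d=\tfrac{21}4\,\zeta(d-1)\,c_d .
\label{shift}
\end{equation}
The $o(1)$ vanishes as $R\to\infty$, uniformly in $T\le1/(K\ln R)$. In three dimensions $c_3=1/4\pi^2$ and $b_3=7/32$.

\section{Thermally excited spin species}
\label{sec:species}

The equilibrated state (\ref{Z}) is now considered, with $J\le2$. The susceptibility of the pure system is denoted by $\chi_A$.

\subsection{The case of low temperature}

Let $\mathcal S$ be the set of sites that are not of species $A$. Fix the labels and paths at all sites except $y$. By Eq.~(\ref{nu}), the probability that $y\in\mathcal S$ is at most $C$ times the average of $[\cos(\pi/n)]^N$ for an $A$ rotor in the field $h_y$.

Divide the time circle into $\lfloor\beta\rfloor$ equal intervals and condition on $\theta$ at their ends. The intervals are then independent. Each contains a traversal with probability at least $c$, uniformly in the end points and in $|h_y|\le2$. The average is therefore at most $e^{-c\beta}$. Successive conditioning gives, for every set $\mathcal S'$,
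\begin{equation}
\mathrm{Prob}(\mathcal S'\subset\mathcal S)\le\rho^{|\mathcal S'|},\qquad\rho=Ce^{-c\beta}.
\label{rare}
\end{equation}

Next condition on the labels and on each path in $\mathcal S$ up to its overall sign. The signs are Ising variables. Their couplings and amplitudes are no larger in modulus than those of rigid sites. By Ginibre's theorem, $\chi$ is at most the average over $\mathcal S$ of $\chi^{\mathcal S,\emptyset}(0)$. Here
\[
\chi^{\mathcal S,\mathcal W}(v)=\beta^{-1}\langle X_vX\rangle
\]
refers to the system that is rigid on $\mathcal S$, vacant on $\mathcal W$, and of species $A$ elsewhere. It is bounded by two inequalities of the types introduced by Simon and Lieb~\cite{SL} and by Fisher~\cite{Fisher}.

Let $M(v,x)=\beta^{-1}\langle X_vX_x\rangle_A$, a matrix with row sums $\chi_A$. Let $e^\Psi$ collect all interactions that involve rigid sites. The average of $Xe^\Psi$ over the signs $\varepsilon$ is a power series with nonnegative coefficients in the remaining $\sigma$'s. Apply Eq.~(\ref{gauss}) to it, with $Y=X_v$, in the system vacant on $\mathcal S\cup\mathcal W$. The integrated correlations of that system are at most $M$. For an $A$ site $v$ this gives
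\begin{equation}
\chi^{\mathcal S,\mathcal W}(v)\le\chi_A+J\sum_{y\in\mathcal S}(MD)(v,y)\,\chi^{\mathcal S,\mathcal W}(y).
\label{first}
\end{equation}

For $y\in\mathcal S$, summation over $\varepsilon_y$ gives $\chi^{\mathcal S,\mathcal W}(y)=\beta+\langle X\sinh\Phi\rangle/\langle\cosh\Phi\rangle$. Here $\Phi=J\sum_vD(y-v)X_v$, and the averages are taken with $y$ vacant. Equation~(\ref{gauss}) gives $\langle X\sinh\Phi\rangle\le\langle X\Phi\rangle\langle\cosh\Phi\rangle$. Hence
\begin{equation}
\chi^{\mathcal S,\mathcal W}(y)\le\beta+\beta J\sum_vD(y-v)\,\chi^{\mathcal S\setminus y,\,\mathcal W\cup y}(v).
\label{last}
\end{equation}

Inserting Eq.~(\ref{first}) for the $A$ sites in Eq.~(\ref{last}),
\[
\chi^{\mathcal S,\mathcal W}(y)\le\beta(1+J\chi_A)+\beta J\sum_{y'\in\mathcal S\setminus y}(D+JDMD)(y,y')\,\chi^{\mathcal S\setminus y,\,\mathcal W\cup y}(y').
\]
The matrix $D+JDMD$ has row sums $1+J\chi_A$. Iteration produces a sum over sequences of \emph{distinct} sites of $\mathcal S$, so by Eq.~(\ref{rare}) each site costs a factor $\rho$ on average. Summing the geometric series, and using Eq.~(\ref{first}) once more at the origin, one obtains
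\begin{equation}
\chi\le\chi_A+(1+J\chi_A)\frac{t}{1-Jt},\qquad t=\rho\beta(1+J\chi_A),
\label{imp}
\end{equation}
provided $Jt<1$.

\subsection{The case of higher temperature}

Let $0<T\le1$ and $J\ge\frac12$. Given the other paths, the law of $\sigma_0$ is the free equilibrated measure tilted by $\exp\int h_0\sigma_0$. By symmetry this factor may be replaced by $\cosh\int h_0\sigma_0$ when $X_0^2$ is averaged. The latter lies between $1$ and $\exp(\frac\beta2\int h_0^2)$. Jensen's inequality then gives
\[
\beta^{-1}\langle X_0^2\rangle\ge\chi_f\,e^{-\beta^2\mu/2}.
\]
The left side equals $|\Lambda|^{-1}\sum_k\chi(k)$. By Eqs.~(\ref{IR}) and (\ref{walk}), and because $D(0)=0$, it is at most $\beta\Gamma^2+(1+C\kappa)/J$. If $\Gamma^2\to0$ along a sequence of sizes, Eq.~(\ref{slow}) therefore implies
\begin{equation}
J\chi_f(T)\le e^{C_2\beta^2\kappa}
\label{mid}
\end{equation}
with a constant $C_2$.

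Finally, for any $J$, making every site rigid can only increase $\chi$. Iterating Eq.~(\ref{last}) then gives
\begin{equation}
\chi\le\frac{\beta}{1-\beta J}\qquad(T>J).
\label{high}
\end{equation}

\section{Results}
\label{sec:results}

\textbf{Theorem.} \emph{Let $d\ge3$, $n\ge2$, and let the degeneracies $G_a>0$ be arbitrary. There are constants $K$, $C_0$ and $R_0$ such that the following holds for the equilibrated system when $R\ge R_0$. Put $T_1=1/(K\ln R)$, and let $J_*(T)$ be given by Eqs.~(\ref{Jstar}) and (\ref{shift}).}
\begin{enumerate}
\item[(a)] \emph{If $0\le T\le T_1$ and $J\ge J_*(T)+C_0R^{-4d/3}$, the system is ordered.}
\item[(b)] \emph{If $0\le T\le T_1$ and $J\le J_*(T)-C_0R^{-4d/3}$, it is disordered.}
\item[(c)] \emph{If $0<T\le1$, $\frac12\le J\le2$ and $J\chi_f(T)\ge\exp(C_0R^{-d}/T^2)$, it is ordered.}
\item[(d)] \emph{If $T>J$, it is disordered.}
\end{enumerate}

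\emph{Proof.} Take $C_0>\max(C_1+1,C_2)$. Part (a) follows from Eqs.~(\ref{Aorder}) and (\ref{compare}). For part (b), increase $K$ so that $\rho\beta\le\kappa^3$ whenever $T\le T_1$. Equations~(\ref{Adis}) and (\ref{imp}) then give $\chi\le C\kappa^{-4/3}$, uniformly in $L$ and $\beta$. Parts (c) and (d) follow from Eqs.~(\ref{mid}) and (\ref{high}). $\square$

\medskip
\textbf{Corollary (double reentrance).} \emph{Fix $0<\delta<1$ and let $R$ be sufficiently large. Choose any $T_c\in[T_1/4,T_1/2]$ and set $J=J_*(0)+b_dR^{-d}T_c^{d-1}$. Then the system is}
\[
\begin{array}{ll}
\text{ordered} & \text{for }\ 0\le T\le(1-\delta)T_c,\\[2pt]
\text{disordered} & \text{for }\ (1+\delta)T_c\le T\le T_1,\\[2pt]
\text{ordered} & \text{for }\ (1+\delta)/(n^2d\ln R)\le T\le T_*,\\[2pt]
\text{disordered} & \text{for }\ T>J.
\end{array}
\]

\emph{Proof.} By Eq.~(\ref{shift}), $J-J_*(T)$ is positive in the first interval and negative in the second. In both its modulus is at least a $\delta$-dependent multiple of $\kappa/(\ln R)^{d-1}$, which exceeds $C_0\kappa^{4/3}$. Parts (a) and (b) therefore apply. In the third interval $e^{-\beta/n^2}\ge\kappa^{1/(1+\delta)}$, which is much larger than $\beta^2\kappa$. Since $J>1$, Eq.~(\ref{chif}) and part (c) give order. The last line is part (d). $\square$

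\medskip
For these couplings $J\chi_f>1$ at every $T\le T_*$. Mean-field theory thus predicts order throughout the second interval, where the system is in fact disordered.

For the three-fold rotors of Ref.~\cite{Hetenyi}, with nuclei of spin $\frac12$, the degeneracies are $(G_0,G_1,G_2)=(4,2,2)$. With the units restored, the mean-field instability occurs at $J\simeq9B(1-\frac45e^{-B/T})$ at low temperature. In three dimensions the true boundary instead starts from $9B[1+O(R^{-3})]$ and rises according to
\begin{equation}
J_*(T)-J_*(0)\simeq\frac7{288}\,\frac{T^2}{BR^3},
\end{equation}
to within $O(BR^{-4})$. For the couplings of the corollary, the $E$ species have restored order by $T=(1+\delta)B/(3\ln R)$. The theorem also covers ND$_3$, with degeneracies $(11,8,8)$, and the planar versions of H$_2$ and D$_2$, with $(1,3)$ and $(6,3)$.

Equation~(\ref{compare}) gives a further statement, valid for any ferromagnetic couplings, including nearest-neighbour ones. Every frozen mixture is at least as strongly correlated as the pure $A$ system. The stronger ordering tendency of the $E$ species, found numerically in mean-field theory~\cite{Hetenyi}, is therefore exact in this sense.

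\section{Conclusions}
\label{sec:conc}

Coupled rotors with equilibrated nuclear spin were studied at finite interaction range. The equivalence of slow and instantaneous conversion survives beyond mean-field theory, and so does ordering by heating. The shape of the mean-field phase boundary does not. At low temperature the excited species are too rare to compensate for the collective fluctuations, and the critical coupling rises before it falls. For every sufficiently large finite range, a crystal with an ordered ground state can disorder, order again and disorder once more as it is heated.

Several questions remain open. The proof does not reach nearest-neighbour interactions or two dimensions, and $R_0$ has not been estimated. The interval of couplings obtained is narrow, of width proportional to $R^{-d}(\ln R)^{1-d}$. The lowest transition temperature is determined asymptotically, but the second only up to a constant factor. The orders of the transitions are not determined, and further transitions between the four intervals are not excluded.

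\end{document}
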